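\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Df}{\mathsf{D}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}

\begin{document}
\title{The Optimal Distortion SNR Exponent Beyond the Informed Transmitter Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the transmission of a complex Gaussian source over $L$ independent blocks of an $M\times N$ Rayleigh fading channel, with $b$ channel uses per sample. Put $m=\min(M,N)$, $w=|N-M|+1$ and $b_1=w/m$. Bhattad, Narayanan and Caire showed that the optimal distortion SNR exponent is $mb$ up to $b=b_1$. We determine the optimal exponent on an interval beyond this point. For all $M,N\ge2$ and all $L\ge3$ it equals
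\[
w\left[mL-(mL-1)\exp\left(-\frac{b-b_1}{wL}\right)\right]
\quad\mbox{for}\quad 1\le \frac{b}{b_1}\le 2-\sqrt{\frac{2}{(m-1)L}} .
\]
The limiting factor $2$ cannot be improved. The same formula holds up to $b=3b_1/2$ when $m=1$ and $L\ge13$. For $L=1$ we show that superposition coding is optimal among all schemes at $b=2(w+1)/(m-1)$, for the $3\times4$ channel and for square channels with three to seven antennas. All of these values for $b>b_1$ lie strictly below the informed transmitter bound.
\end{abstract}

\section{Introduction}
\subsection{Problem Statement}

A vector $S$ of $K$ independent $\mathcal{CN}(0,1)$ samples is mapped to a codeword $X=[X_1,\ldots,X_L]$. Here $X_l\in\mathbb{C}^{M\times T/L}$, $T=bK$ and $\EE\|X\|_F^2\le MT$. The receiver observes
\[
Y_l=\sqrt{\rho/M}\,H_lX_l+W_l,\qquad l=1,\ldots,L,
\]
where all entries of the matrices $H_l\in\mathbb{C}^{N\times M}$ and $W_l$ are independent $\mathcal{CN}(0,1)$. Only the receiver knows the $H_l$. If a family of schemes has mean squared error $D(\rho)$ per sample, its distortion SNR exponent is $-\lim_{\rho\to\infty}\log D(\rho)/\log\rho$. The supremum over all families is $a^\star(b)$. The length $K$ is arbitrary and may depend on $\rho$.

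We write $\doteq$ for equality of exponents of $\rho$, and use throughout
\[
m=\min(M,N),\quad n=\max(M,N),\quad w=n-m+1,
\]
\[
p=mL,\quad \ell=p-L,\quad b_1=w/m,\quad \beta=b/(wL).
\]

\subsection{Prior Work}

The exponent was introduced by Laneman {\em et al.} \cite{laneman}. By revealing the channel to the transmitter, Caire and Narayanan \cite{caire} and G\"und\"uz and Erkip \cite{gunduz} obtained the bound
\begin{equation}\label{eq:it}
a^\star(b)\le a_{IT}(b)=\sum_{i=1}^m\min\{b,(2i-1+n-m)L\}.
\end{equation}
A hybrid digital analog scheme attains it for $b\le1/m$ \cite{caire}. For $L=1$, superposition coding, also called the broadcast scheme, attains it for $b\ge MN$ \cite{gunduz}.

The closest work is that of Bhattad, Narayanan and Caire \cite{bnc}. They proved that the broadcast scheme attains (\ref{eq:it}) for $b\le b_1$ and for $b>MNL^2$. For $L=1$ they showed that it achieves
\begin{equation}\label{eq:bs}
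(k+1)b\quad\mbox{for}\quad \frac{(M-k-1)(N-k-1)}{k+1}<b\le\frac{(M-k)(N-k)}{k+1},
\end{equation}
where $k=0,\ldots,m-1$. (Right endpoints follow from the monotonicity of $a^\star$.) They also introduced LSBLEND, in which time layers are followed by a broadcast layer, and the more general Box scheme. Their upper bounds apply to the broadcast scheme only. We know of no published bound for arbitrary schemes that improves on (\ref{eq:it}).

Our converse borrows three ideas. Conditioning on noisy copies of the source goes back to Ozarow \cite{ozarow}, and was applied to broadcasting by Reznic, Feder and Zamir \cite{reznic} and by Tian, Diggavi and Shamai \cite{tian}. Comparing weighted families of receivers by submodularity is the method of Yeung and Zhang for multilevel diversity coding \cite{yeung}; see also \cite{jiang}. Zhu and Guo \cite{zhu} used isotropy of the fading to compare mutual informations for arbitrary inputs. In a related problem, Diggavi and Tse \cite{diggavi} showed that the diversity multiplexing tradeoff of parallel channels is not successively refinable.

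\subsection{Main Results}

\begin{enumerate}
\item For all $M,N\ge2$ and $L\ge3$ we find $a^\star(b)$ for $b_1\le b\le(2-\sqrt{2/\ell})\,b_1$ (Theorem~\ref{thm:main}). On this interval LSBLEND is optimal among all joint source-channel codes. In particular, the threshold $b_1$ of \cite{bnc} is exactly where (\ref{eq:it}) stops being tight.
\item The same formula holds for $b_1\le b\le 3b_1/2$ whenever $L\ge4$ and $mL\ge13$. This includes parallel channels.
\item The formula fails at some $b\le(2+2/(p-2))\,b_1$ (Theorem~\ref{thm:limit}). The first interval is therefore asymptotically the longest possible.
\item For $L=1$, the exponent (\ref{eq:bs}) is optimal at the right endpoint of the range $k=m-2$ for six antenna configurations (Theorem~\ref{thm:corner}). For example, $a^\star(2)=4$ for the $3\times3$ channel, while $a_{IT}(2)=5$.
\end{enumerate}
The matching schemes are those of \cite{bnc}; the converses are new. We do not determine $a^\star(b)$ for every $b$.

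\subsection{Organization of the paper}

Section~\ref{sec:profile} gives constraints that every scheme obeys. Section~\ref{sec:single} treats $L=1$ and Section~\ref{sec:multi} treats $L\ge3$. Examples and conclusions are in Sections~\ref{sec:num} and~\ref{sec:conc}. Two proofs are deferred to the Appendix.

\section{Constraints on an Arbitrary Scheme}\label{sec:profile}

The channel has $p$ eigenmodes, $m$ in each block. A vector $u\in\RR^p$ describes the state in which mode $j$ has power gain $\rho^{-u_j}$. For $u\ge0$ let $u_{l,(1)}\ge\cdots\ge u_{l,(m)}$ be the coordinates in block $l$, and put
\[
c(u)=\frac1w\sum_{l=1}^L\sum_{i=1}^m(2i-1+n-m)\,u_{l,(i)}.
\]
Write $\Df_j=-\partial/\partial u_j$. The function $f_d(u)$ below measures the information about $X$ received in state $u$, given a noisy copy of the source. The copy becomes noisier as $d$ grows.

\begin{lemma}\label{lem:profile}
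Let $0<\alpha<a^\star(b)/w$ and $\epsilon>0$. There is a smooth function $f_d(u)\ge0$ of $(d,u)\in\RR\times\RR^p$ with the following properties.
\begin{itemize}
\item[(P1)] $f_d$ is invariant under permutations of the blocks, and of the modes within a block.
\item[(P2)] $\Df_jf_d$ is nonnegative, and is nondecreasing in $u_i$ for each $i\ne j$.
\item[(P3)] If $i,j$ are in the same block and $u_i\le u_j$, then $\Df_if_d(u)\ge\Df_jf_d(u)$.
\item[(P4)] $f_d(u)\le\beta\sum_j(1-u_j)^++\epsilon$.
\item[(P5)] $\partial f_d(u)/\partial d\ge1$ whenever $u\ge0$ and $c(u)\le d\le\alpha$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:profile}. We will let only $q\le4$ selected modes fade. They are taken from the single block if $L=1$, and from $q$ different blocks otherwise. We also write $f_d(u_1,\ldots,u_q)$ for the value when all other coordinates are zero. By (P1) this function is symmetric. The next lemma bounds the contribution of the modes that do not fade.

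\begin{lemma}\label{lem:strong}
Let $g=f_d$, viewed as a function of the $q$ selected modes, and let $h>0$. For $0\le s\le h$ put
\[
\Psi(s)=\Df_1g(s,h,\ldots,h),\qquad \bar\Psi(s)=\max_{s\le s'\le h}\Psi(s').
\]
With $r=(L-q)^+$,
\[
g(h,\ldots,h)\ge\int_0^h\left[r\Psi(s)+(p-q-r)\bar\Psi(s)\right]ds .
\]
\end{lemma}
\begin{IEEEproof}
Hold the selected coordinates at $h$ and move the others from $0$ to $h$, one at a time. Since $f_d\ge0$, the total decrease is at most $g(h,\ldots,h)$.

Begin with one mode in each of the $r$ blocks that have no selected mode. Exchange its block with that of the first selected mode. Then (P1) and (P2) show that the rate of decrease at position $s$ is at least $\Psi(s)$.

Each later mode $i$ shares its block with a mode $j$ that is already at $h$. Let $u_i=s\le s'\le h$. Resetting $u_j$ to $s'$ can only reduce $\Df_if_d$, by (P2). At the new point, (P3) gives $\Df_if_d\ge\Df_jf_d$, and (P1) and (P2) give $\Df_jf_d\ge\Psi(s')$. So the rate of decrease is at least $\bar\Psi(s)$.
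\end{IEEEproof}

\section{Single Block Fading Channels}\label{sec:single}

\begin{thm}\label{thm:corner}
Let $L=1$. If $3\le m=n\le7$, or if $(m,n)=(3,4)$, then
\[
a^\star\!\left(\frac{2(w+1)}{m-1}\right)=2(w+1).
\]
\end{thm}
\begin{IEEEproof}
Achievability is (\ref{eq:bs}) with $k=m-2$. For the converse take $q=2$ and put $\omega=(w+2)/w$. Then $c(u)=\omega u_1+u_2$ for $0\le u_1\le u_2$.

We first construct a random state. For $0<\theta<1$ let $U_2$ have distribution function $F_2(x)=(m-1)(x^\theta-1)$ on $[1,\Gamma]$, where $\Gamma=(m/(m-1))^{1/\theta}$. Define
\[
\bar u=\frac{(m-1)\theta}{1+\theta},\qquad
\tau=\frac{\EE U_2-1}{1-\bar u},\qquad U_1=1-\frac{U_2-1}{\tau}.
\]
Then $\EE U_2=\bar u(\Gamma^{1+\theta}-1)$ and $\EE U_1=\bar u$. We choose $\theta$ as follows; the last two rows are rounded.
\[
\begin{array}{c|ccccc}
m&3&4&5&6&7\\ \hline
\theta&1/2&2/7&1/5&2/13&2/17\\
\Gamma&2.250&2.737&3.052&3.271&3.707\\
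\tau&1.750&2.299&2.629&2.850&2.986
\end{array}
\]
We have $\omega=3$ for square channels and $\omega=2$ for $(m,n)=(3,4)$. So in every case $\Gamma-1\le\tau\le\omega$. It follows that $0\le U_1\le1\le U_2$ and $c(U)\le1+\omega$.

Fix $d>0$, and put $t=d/(1+\omega)$ and $g=f_d$. Let $x\mapsto x^*$ be the decreasing involution of $[0,1+\tau]$ with $x^*=1+\tau(1-x)$ for $x\le1$. Thus $U_2=U_1^*$. Put
\[
\psi(x)=t\,\Df_1g(tx,tx^*),\qquad \bar\psi(x)=\max_{x\le x'\le1+\tau}\psi(x').
\]
Starting at $tU$, move the first coordinate and then the second up to $h=t(1+\tau)$. When the moving coordinate is at $tx$, the other is at least $tx^*$. Also $\psi(x)\le t\Psi(tx)$. So (P2) and Lemma~\ref{lem:strong} give
\[
g(tU)\ge\sum_{i=1}^2\int_{U_i}^{1+\tau}\psi+(m-2)\int_0^{1+\tau}\bar\psi .
\]
Let $F_1$ be the distribution function of $U_1$, and put $\Delta(x)=\sum_i(xF_i'(x)-\theta F_i(x))$. Then
\begin{equation}\label{eq:self}
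\theta\,\EE g(tU)-\EE\sum_{i=1}^2U_i\psi(U_i)\ge\int_0^{1+\tau}\left[\theta(m-2)\bar\psi-\Delta\psi\right].
\end{equation}

We claim that the right side is nonnegative. We have $\Delta=\theta(m-2)$ on $(1,\Gamma)$ and $\Delta=-2\theta$ beyond $\Gamma$, so the integrand is nonnegative for $x>1$. On $[0,1]$ the function $F_1$ is convex and vanishes at $0$. Hence $\Delta$ is nonnegative and nondecreasing there, and
\[
\int_0^1\Delta=\bar u-\theta(1-\bar u)=\theta(m-2).
\]
Since $\bar\psi$ is nonincreasing, Chebyshev's integral inequality gives $\int_0^1\Delta\psi\le\int_0^1\Delta\bar\psi\le\theta(m-2)\int_0^1\bar\psi$. This proves the claim.

At the stated bandwidth, $\beta(m-1)=1+\omega$. If the theorem fails, we can take $\alpha>1+\omega$ in Lemma~\ref{lem:profile}. Since $c(tU)\le d$, (P5) and (\ref{eq:self}) show that $d^\theta\,\EE f_d(tU)$ has derivative at least $d^\theta$ on $(0,\alpha]$. Integrate, and apply (P4) at $d=\alpha$, where $t>1$:
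\[
\frac{\alpha}{1+\theta}\le\EE f_\alpha(tU)\le\beta(m-1-\bar u)+\epsilon=\frac{1+\omega}{1+\theta}+\epsilon .
\]
This is false for small $\epsilon$.
\end{IEEEproof}

\section{Multiple Block Fading Channels}\label{sec:multi}

The following is our main result.

\begin{thm}\label{thm:main}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $m\ge2$, $L\ge3$ and $b_1\le b\le(2-\sqrt{2/\ell})\,b_1$;
\item[(b)] $L\ge4$, $p\ge13$ and $b_1\le b\le3b_1/2$.
\end{itemize}
Then
\begin{equation}\label{eq:main}
a^\star(b)=w\left[p-(p-1)\exp\left(-\frac{b-b_1}{wL}\right)\right].
\end{equation}
\end{thm}

\subsection{Achievability}\label{sec:ach}

The right side of (\ref{eq:main}) is the LSBLEND exponent of \cite[Sec.~III]{bnc}. We recall the derivation, since it is needed again below. A code spread over the $L$ blocks achieves diversity $wd$ at multiplexing gain $(p-d)/L$, for $0\le d\le L$ \cite{zheng}. Sent as a time layer, it carries a source refinement of rate $w\delta\log\rho$ in bandwidth $wL\delta/(p-d)$.

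For $1\le\alpha<L$, use such layers for $d=\alpha,\alpha-\delta,\ldots,1+\delta$. Follow them by the broadcast scheme in bandwidth $b_1$, which adds $w$ to the exponent. A first failure at layer $d$ has probability exponent at least $wd$ and leaves distortion exponent $w(\alpha-d)$. Letting $\delta\to0$, we achieve $w\alpha$ with
\begin{equation}\label{eq:beta}
\beta=\frac1p+\ln\frac{p-1}{p-\alpha}.
\end{equation}
Solving for $w\alpha$ gives (\ref{eq:main}).

\subsection{Averaging over Fading States}

The selected modes now lie in different blocks, so $c(u)=u_1+\cdots+u_q$. We average $f_d$ against a nonnegative measure $\nu_d$ on $\{u\in[0,1]^q:\sum_ju_j\le d\}$. Write $\nu[g]$ for the integral of $g$ against $\nu$. A prime denotes a derivative in $d$.

Each $\nu_d$ below is a combination, with smooth coefficients, of uniform measures on points, segments and polygons whose vertices move affinely with $d$. This justifies the differentiations that follow. Define
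\[
\phi(d)=\nu_d[1],\qquad C_d(s)=\nu_d\big[\#\{j:u_j>s\}\big],\qquad R(s)=p\phi'-\frac{\partial C_d(s)}{\partial d}.
\]
Call a smooth symmetric function $e$ on $[0,h]^q$ a {\em defect} if it has two properties. First, each $\Df_je$ is nonnegative and is nonincreasing in the other coordinates. Second, $e$ vanishes when at least $q-1$ coordinates equal $h$. In particular $e\ge0$.

\begin{lemma}\label{lem:chain}
Let $0<d\le\alpha$ and $h=\min(d,1)$. Suppose that at $d$:
\begin{itemize}
\item[(C1)] $\phi'\ge0$, $R\le\ell\phi'$ a.e.\ on $(0,h)$, and $\int_0^\gamma R\ge0$ for all $\gamma\in[0,h]$;
\item[(C2)] $\nu_d[e]'\le0$ for every fixed defect $e$ on $[0,h]^q$, the derivative being taken from the left.
\end{itemize}
Then the derivative of $d\mapsto\nu_d[f_d]$ is at least $\phi(d)$.
\end{lemma}
\begin{IEEEproof}
By (P5), the variation of $f_d$ contributes at least $\phi(d)$. It remains to freeze $g=f_d$ and show that $\nu_d[g]'\ge0$. With $\Psi$ as in Lemma~\ref{lem:strong}, (P2) shows that
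\[
e(u)=g(h,\ldots,h)+\sum_{j=1}^q\int_{u_j}^h\Psi-g(u)
\]
is a defect. Moreover,
\[
\nu_d[g]=\phi\,g(h,\ldots,h)+\int_0^h(q\phi-C_d(s))\Psi(s)\,ds-\nu_d[e].
\]
Differentiate from the left with $g$ and $h$ fixed. Lemma~\ref{lem:strong}, (C2) and (C1) give
\[
\nu_d[g]'\ge\int_0^h\left[\ell\phi'(\bar\Psi-\Psi)+R\Psi\right]\ge\int_0^hR\bar\Psi\ge0 .
\]
The last step holds because $\bar\Psi$ is nonnegative and nonincreasing, and is thus a mixture of indicators of intervals $[0,\gamma]$.
\end{IEEEproof}

\subsection{The Range $d\le1$}

Take $q=3$. Fix $0\le\lambda\le(p-2)/(p-1)^2$, and put
\[
\mu_1=\frac1{p-1}-\frac\lambda2\ge\frac{p}{2(p-1)^2}.
\]
For $0\le d\le1$ define
\[
\Pc[g]=\int_0^dg(x,d-x,0)\,dx,\qquad
\Tc[g]=\iint_{x,y\ge0,\ x+y\le d}g(d-x-y,x,y)\,dx\,dy .
\]

\begin{lemma}\label{lem:low}
Let $\alpha\ge1$. At $d=1$ we have $\mu_1\Pc[f_1]+\lambda\Tc[f_1]\ge1/p$.
\end{lemma}
\begin{IEEEproof}
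Put $\mu=\mu_1+\frac32\lambda(1-d)$, and define $\phi$ by $\phi'=2\mu/p$ and $\phi(1)=1/(p-1)$. Let
\[
\nu_d=\mu\Pc+\lambda\Tc+\zeta\delta_0,\qquad \zeta=\phi-\mu d-\lambda d^2/2,
\]
where $\delta_0$ is the unit mass at the origin. Then $\zeta(1)=0$ and $\zeta'=-(1-2/p)\mu+\lambda d/2\le0$. So $\nu_d$ is nonnegative and has mass $\phi$.

For $s<d$ we have $C_d(s)=2\mu(d-s)+\frac32\lambda(d-s)^2$. Its derivative is $2\mu=p\phi'$. Hence $R=0$, and (C1) holds.

For a defect on $[0,d]^3$,
\[
\Pc[e]'=e(0,d,0)-\int_0^d\Df_1e(s,d-s,0)\,ds\le e(0,d,0)-\int_0^d\Df_1e(s,d,0)\,ds=0 .
\]
Also $\Tc[e]'=\Pc[e]-\Tc[\Df_1e]\le\Pc[e]$. Therefore $\nu_d[e]'\le-\frac12\lambda\Pc[e]+\zeta'e(0)\le0$, which is (C2).

By Lemma~\ref{lem:chain} and an integration by parts,
\[
\nu_1[f_1]\ge\int_0^1\phi=\frac1{p-1}-\frac{\mu_1+\lambda/2}{p}=\frac1p .
\]
\end{IEEEproof}

\subsection{The Range $d\ge1$}

Put $\sigma_0=(1-1/p)(1-\sqrt{2/\ell})$ in case (a), and $\sigma_0=1/2$ in case (b).

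\begin{lemma}\label{lem:high}
For $1\le d\le1+\sigma_0$ there are measures $\nu_d$ of mass $\phi=1/(p-d)$ on $\{u\in[0,1]^q:\sum_ju_j=d\}$ that satisfy (C1) and (C2) for $d>1$. On symmetric functions, $\nu_1$ agrees with $\mu_1\Pc+\lambda\Tc$ for some $0\le\lambda\le(p-2)/(p-1)^2$.
\end{lemma}
\begin{IEEEproof}
We prove case (a) here and case (b) in Appendix~\ref{app:b}. Take $q=3$, and write $d=1+\sigma$ and $\kappa=\phi^2=\phi'$. Define
\begin{align*}
\Ac[g]&=\int_0^\sigma g(x,\sigma-x,1)\,dx,\qquad
\Pc[g]=\int_\sigma^1g(x,d-x,0)\,dx,\\
\Tc[g]&=\iint_{x\ge\sigma,\ y\ge0,\ x+y\le1}g(d-x-y,x,y)\,dx\,dy .
\end{align*}
Their masses are $\sigma$, $1-\sigma$ and $(1-\sigma)^2/2$. Let $\nu_d=\chi\Ac+\mu\Pc+\lambda\Tc$, where
\[
\lambda=\frac{\ell}{(p-1)^2},\qquad \chi=\frac{p\phi}{p-1},\qquad
\mu=\phi-\frac{\phi\sigma}{(p-1)(1-\sigma)}-\frac{\lambda(1-\sigma)}2 .
\]
The total mass is $\phi$, and $\nu_1$ has the required form.

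{\em Step 1: the coefficients.} We have $\chi\sigma=p\phi-p/(p-1)$ and $\sigma\le1-1/p$. Hence
\begin{equation}\label{eq:chi}
(\chi\sigma)'=p\kappa,\qquad \chi'\sigma\le\kappa\le\chi' .
\end{equation}
Next, $(1-\sigma)(1-\frac{\sigma}{p-1})\ge1-\frac{p\sigma}{p-1}\ge\sqrt{2/\ell}$. This gives the first of the bounds
\begin{equation}\label{eq:lam}
\lambda(1-\sigma)^2\ge2\kappa,\qquad \lambda\le\ell\kappa ,
\end{equation}
and the second is immediate. Differentiation gives
\[
\mu'=\frac\lambda2-\frac{2\kappa\sigma-\chi'\sigma^2}{(1-\sigma)^2}.
\]
By (\ref{eq:chi}), the last numerator lies in $[0,\kappa]$. We claim that
\begin{equation}\label{eq:mu}
0\le2\mu'\le\lambda,\qquad 2\mu\ge p\kappa .
\end{equation}
The first part follows from (\ref{eq:lam}). For the second, put $t=1/(1-\sigma)\ge1$, so that $\ell/2\ge t^2$ by (\ref{eq:lam}). Use $\phi=(p-1-\sigma)\kappa$, $\phi/(p-1)\le\kappa$ and $p\ge\ell+3$ to get
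\[
\frac\mu\kappa-\frac p2\ge\frac12+\sigma\left(\frac\ell2-1-t\right)\ge\frac12+\sigma(t^2-t-1).
\]
If $t\ge2$, the last bracket is positive. Otherwise $\sigma<1/2$ and the bracket is at least $-1$. This proves (\ref{eq:mu}). In particular $\nu_d$ is nonnegative.

{\em Step 2: condition (C1).} Counting the coordinates above $s$ gives
\[
C_d(s)=\chi\sigma+\frac\lambda2\left((1-\sigma-s)^+\right)^2+
\begin{cases}2\phi-2\chi s,&s<\sigma,\\ 2\mu(1-s)+\lambda(1-s)^2,&\sigma<s<1.\end{cases}
\]
Therefore
\[
R(s)=\lambda(1-\sigma-s)^+-
\begin{cases}2(\kappa-\chi's),&s<\sigma,\\ 2\mu'(1-s),&\sigma<s<1.\end{cases}
\]
So $R\le\lambda\le\ell\phi'$. For $\gamma\le\sigma$, (\ref{eq:chi}) and (\ref{eq:lam}) give
\[
\int_0^\gamma R\ge\frac{\lambda(1-\sigma)^2}2\left[1-\left((1-t\gamma)^+\right)^2\right]-\kappa\left[1-(1-\gamma)^2\right]\ge0 .
\]
Since $\int_0^1C_d(s)\,ds=\phi d=p\phi-1$, we have $\int_0^1R=0$. On $(\sigma,1)$ the ratio $R(s)/(1-s)$ is nonincreasing, so $R$ can change sign there only from positive to negative. The minimum of $\int_0^\gamma R$ over $\gamma\in[\sigma,1]$ is thus attained at an endpoint, and is nonnegative.

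{\em Step 3: condition (C2).} For a defect $e$ on $[0,1]^3$, define the nonnegative quantities
\begin{align*}
v&=e(0,\sigma,1),& I&=\int_0^\sigma\Df_1e(s,\sigma-s,1)\,ds,\\
B&=\int_\sigma^1e(0,y,1)\,dy,& Z&=\int_\sigma^1e(\sigma,y,1-y)\,dy .
\end{align*}
Because $\Df_1e$ is nonincreasing in the second coordinate,
\begin{equation}\label{eq:move}
e(x,y,1)\le e(\sigma,y,1)+I\qquad(0\le x\le\sigma,\ \ \sigma-x\le y\le1).
\end{equation}
Taking $y=\sigma-x$ gives $\Ac[e]\le\sigma(v+I)$. Taking $x=0$ gives $B\le Z+(1-\sigma)I$. Since $\Ac[e]'=v-I$, (\ref{eq:chi}) yields
\begin{equation}\label{eq:A}
(\chi\Ac[e])'\le p\kappa v+(\chi'\sigma-\chi)I .
\end{equation}

Put $\psi(s)=\Df_1e(s,d-s,0)$. Then $\Pc[e]'=-v-\int_\sigma^1\psi$. Also $e(x,d-x,0)\le e(1,d-x,0)+\int_x^1\psi$, so $\Pc[e]\le B+\int_\sigma^1(s-\sigma)\psi(s)\,ds$. Hence
\[
(\mu\Pc[e])'\le\mu'B-\mu v-\int_\sigma^1\left(\mu-\mu'(s-\sigma)\right)\psi(s)\,ds .
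\]
The weight in the integral is nonnegative, as $2\mu'\le\lambda\le p\kappa\le2\mu$. We may therefore replace $\psi(s)$ by the smaller function $\Df_1e(s,1,0)$. Its integrals over $[\sigma,1]$ against $1$ and $s-\sigma$ are $v$ and $B$. Thus
\begin{equation}\label{eq:P}
(\mu\Pc[e])'\le2\mu'B-2\mu v .
\end{equation}

Finally, $\Tc[e]'=-Z-\Tc[\Df_1e]\le-Z$. Adding the three contributions,
\[
\nu_d[e]'\le(p\kappa-2\mu)v+(2\mu'-\lambda)Z+\left(\chi'\sigma+2\mu'(1-\sigma)-\chi\right)I .
\]
The first two coefficients are nonpositive by (\ref{eq:mu}). So is the third, because
\[
\chi'\sigma+2\mu'\le(\ell+1)\kappa\le(p-2)\kappa\le\phi\le\chi .
\]
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $w\alpha_0$ be the right side of (\ref{eq:main}). Since $b_1/(wL)=1/p$, we have $\alpha_0-1\le(1-1/p)(b/b_1-1)$, strictly if $b>b_1$. So $\alpha_0<1+\sigma_0$ in both cases.

Suppose that $a^\star(b)>w\alpha_0$. Choose $\alpha$ with $\alpha_0<\alpha<\min\{1+\sigma_0,a^\star(b)/w\}$, and take $f$ from Lemma~\ref{lem:profile}. Lemmas~\ref{lem:chain}--\ref{lem:high} give
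\[
\nu_\alpha[f_\alpha]\ge\frac1p+\int_1^\alpha\frac{dx}{p-x}=\frac1p+\ln\frac{p-1}{p-\alpha}.
\]
On the support of $\nu_\alpha$, (P4) reads $f_\alpha\le\beta(p-\alpha)+\epsilon$. So $\nu_\alpha[f_\alpha]\le\beta+\epsilon$. As $\epsilon\to0$, this contradicts the fact that (\ref{eq:beta}) holds with $\alpha_0$ in place of $\alpha$. Together with Section~\ref{sec:ach}, this proves the theorem. \hfill$\blacksquare$

\subsection{The Range Cannot Be Much Longer}

\begin{thm}\label{thm:limit}
Let $L\ge3$ and $2\le\alpha<L$, and let $b$ be given by (\ref{eq:beta}). Then $a^\star(b)>w\alpha$. In particular, (\ref{eq:main}) fails at
\[
\frac b{b_1}=1+p\ln\frac{p-1}{p-2}\le2+\frac2{p-2}.
\]
\end{thm}
\begin{IEEEproof}
We modify the scheme of Section~\ref{sec:ach}. For small $\eta>0$, run its broadcast part at power $\rho^{1-\eta}$, where it contributes $w(1-\eta)$ to the exponent. Make up the difference with time layers for $d\in[1-\eta,1]$.

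Superimpose one more layer between the powers $\rho^{1-\eta}$ and $\rho$. By the lemma in \cite[Sec.~III]{bnc}, this layer has diversity at least $w(2-\eta)$ at every multiplexing gain below $(p-1)\eta/L$. In bandwidth $b_1$ it can thus carry a refinement of any rate below $w\eta(1-1/p)\log\rho$. Use it in place of the time layers with $d\in[2-\eta-\eta(1-1/p),\,2-\eta]$. It precedes the broadcast layers in the refinement order, so successive decoding applies.

The exponent is still $w\alpha$, while $\beta$ changes by
\[
\frac{\eta}{p-1}-\frac{(p-1)\eta}{p(p-2)}+O(\eta^2)<0 .
\]
Spending the saved bandwidth on a new first time layer, of diversity slightly above $w\alpha$, increases the exponent.
\end{IEEEproof}

\section{Numerical Results}\label{sec:num}

The table compares the optimal exponent with (\ref{eq:it}). The first three rows come from Theorem~\ref{thm:corner}. The others are right endpoints of intervals in Theorem~\ref{thm:main}.
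\[
\begin{array}{cc|cc|cc}
M\times N&L&b_1&b&a^\star(b)&a_{IT}(b)\\ \hline
3\times3&1&1/3&2&4&5\\
3\times4&1&2/3&3&6&8\\
4\times4&1&1/4&4/3&4&5\\
3\times3&4&1/3&1/2&1.449&1.5\\
2\times5&8&2&3&5.846&6\\
1\times1&13&1&3/2&1.453&1.5
\end{array}
\]

\section{Conclusion}\label{sec:conc}

For every channel with at least two antennas at each end and at least three fading blocks, we have found the optimal distortion SNR exponent on an interval past $(n-m+1)/m$. For large systems this nearly doubles the low-bandwidth range in which the exponent is known. Slightly beyond the doubled range, LSBLEND is no longer optimal. For one block we have only isolated new values, and two blocks are not covered. A formula for $a^\star(b)$ valid for all $M$, $N$, $L$ and $b$ remains open.

\appendices
\section{Proof of Lemma~\ref{lem:profile}}\label{app:profile}

Choose $\alpha_1>\alpha$ and a family of schemes with exponent greater than $w\alpha_1$. Let $S_d=S+G(\rho^{w(d-\alpha_1)})$, where $G$ is an independent Brownian motion in $\mathbb{C}^K$ with $G(t)\sim\mathcal{CN}(0,tI)$. For a tuple $Q=(Q_1,\ldots,Q_L)$ of positive semidefinite $M\times M$ matrices, put
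\[
Y(Q)=(Q_l^{1/2}X_l+W_l)_{l\le L},\qquad J_d(Q)=\frac{I(X;Y(Q)\mid S_d)}{wK\log\rho}.
\]
By sufficiency, observing $Y(Q)$ and $Y(Q')$ with independent noises is equivalent to observing $Y(Q+Q')$. Such observations are conditionally independent given $X$. So $J_d$ is increasing in the semidefinite order, and
\begin{equation}\label{eq:sub}
J_d(Q+Q')+J_d(Q+Q'')\ge J_d(Q)+J_d(Q+Q'+Q'').
\end{equation}
Reducing the noise variance cannot increase the differential entropy of the output. Hence
\begin{equation}\label{eq:scale}
J_d(tQ)\le J_d(Q)+\frac{Mb}{w}\,\frac{\log t}{\log\rho}\qquad(t\ge1).
\end{equation}
For $d_1<d_2$, the Markov chain $S_{d_2}-S_{d_1}-S-X-Y(Q)$ gives
\begin{equation}\label{eq:diff}
0\le J_{d_2}(Q)-J_{d_1}(Q)=\frac{I(S_{d_1};Y(Q)\mid S_{d_2})}{wK\log\rho}
\le\frac{I(S_{d_1};S\mid S_{d_2})}{wK\log\rho}\le d_2-d_1 .
\end{equation}

Let $V$ consist of independent, uniformly distributed orthonormal $m$-frames in $\mathbb{C}^M$, one for each block. Let $v_j$ be the vector of mode $j$, and define
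\[
Q_l(u)=\sum_{j\ \mathrm{in\ block}\ l}\rho^{1-u_j}v_jv_j^{\sf H},\qquad f^\rho_d(u)=\EE_VJ_d(Q(u)).
\]
The power constraint gives $0\le f^\rho_d(u)\le\beta\sum_j\log(1+ML\rho^{1-u_j})/\log\rho$. By (\ref{eq:scale}) and (\ref{eq:diff}), the functions $f^\rho$ are uniformly Lipschitz. So along some sequence $\rho\to\infty$ they converge locally uniformly to a Lipschitz function $f\ge0$. This limit satisfies (P1), and (P4) with $\epsilon=0$. It is nonincreasing in $u$, and is submodular by (\ref{eq:sub}). This is (P2) in difference form.

{\em Property (P3).} Let $i,j$ be in one block, with $g_i=\rho^{1-u_i}\ge g_j=\rho^{1-u_j}$. Rotate $(v_i,v_j)$ in their plane to $(\tilde v_i,\tilde v_j)$, through an angle whose squared sine is $g_j/(2g_i)$. The rotated frame is again uniform. Let $\tilde Q$ be defined from it. For $x\in\mathbb{C}^M$ write $x_k=v_k^{\sf H}x$ and $\tilde x_k=\tilde v_k^{\sf H}x$. Then
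\[
g_i|x_i|^2+g_j|x_j|^2\le3\left(g_i|\tilde x_i|^2+g_j|\tilde x_j|^2\right),\qquad
g_j|x_j|^2\le4g_i\left(|x_i|^2+|\tilde x_i|^2\right).
\]
For $\delta>0$ take $Q'=\rho^\delta g_iv_iv_i^{\sf H}$ and $Q''=\rho^\delta g_i\tilde v_i\tilde v_i^{\sf H}$ in this block, and zero in the others. With $\mathbf{e}_i$ the $i$th unit vector and $Q=Q(u)$, we obtain
\[
Q+Q'\preceq2Q(u-\delta\mathbf{e}_i),\qquad Q+Q''\preceq4\tilde Q(u-\delta\mathbf{e}_i),
\]
\[
Q(u-\delta\mathbf{e}_i-\delta\mathbf{e}_j)\preceq5(Q+Q'+Q'').
\]
By (\ref{eq:scale}), the constant factors disappear in the limit. So (\ref{eq:sub}) yields
\[
2f_d(u-\delta\mathbf{e}_i)\ge f_d(u)+f_d(u-\delta\mathbf{e}_i-\delta\mathbf{e}_j).
\]
Letting $\delta\to0$ gives (P3) wherever $f$ is differentiable.

{\em Property (P5).} The eigenvectors of $H_l^{\sf H}H_l$ for its $m$ nonzero eigenvalues can be taken to form a uniform frame, independent of the eigenvalues. Identify these frames with $V$, matching the smaller eigenvalues with the larger coordinates of $u$. The event that the eigenvalue of every mode $j$ is at most $\rho^{-u_j}$ has probability $\doteq\rho^{-wc(u^+)}$ \cite{zheng}. It is independent of $(S,X,V)$, and on it the channel output is a degraded version of $Y(Q(u))$.

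So the per-sample minimum mean squared error $\xi$ of $S$ given $(V,Y(Q(u)))$ is at most $D(\rho)$ divided by this probability. Thus $\xi\le\rho^{w(c(u^+)-\alpha_1)}$ for large $\rho$.

Let $c(u^+)\le d_1<d_2\le\alpha_1$ and $t_k=\rho^{w(d_k-\alpha_1)}$. Then $\xi\le t_1$, and the Gaussian maximum entropy bound gives
\begin{align*}
I(S_{d_1};Y(Q(u))\mid S_{d_2},V)&\ge h(S_{d_1}\mid S_{d_2})-h(S_{d_1}\mid Y(Q(u)),V)\\
&\ge K\log\frac{(1+t_1)(t_2-t_1)}{(1+t_2)(\xi+t_1)} .
\end{align*}
By (\ref{eq:diff}), the limit satisfies $f_{d_2}(u)-f_{d_1}(u)\ge d_2-d_1$.

{\em Smoothing.} Convolve $f$ with a smooth, radial, radially nonincreasing probability density $k$ on $\RR^{1+p}$, supported in a ball of radius $\eta$. This preserves (P1) and (P2), and gives (P4) for small $\eta$.

It also preserves (P3). The function $F=\Df_if-\Df_jf$ is odd under the reflection $y\mapsto\bar y$ that exchanges $u_i$ and $u_j$. It is nonnegative a.e.\ on $\Omega=\{u_i\le u_j\}$. So for $x\in\Omega$,
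\[
(F*k)(x)=\int_\Omega F(y)\left[k(x-y)-k(x-\bar y)\right]dy\ge0 .
\]
Finally, replace $d$ by $d+(\Lambda+2)\eta$, where $\Lambda$ is a Lipschitz constant of $c(u^+)$. Then (P5) holds once $(\Lambda+3)\eta<\alpha_1-\alpha$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:high} in Case (b)}\label{app:b}

Here $\ell$ may be zero, so we use a fourth mode to make $R$ vanish. Take $q=4$ and $d=1+\sigma$ with $\sigma\le1/2$. Let $\Ac$ and $\Pc$ be as in case (a), with fourth coordinate $0$. With $x,y\ge0$ in both integrals, define
\begin{align*}
\Gc[g]&=\iint_{\sigma\le x+y\le1}g(d-x-y,x,y,0)\,dx\,dy,\\
\Bc[g]&=\iint_{x+y\le\sigma}g(\sigma-x-y,x,y,1)\,dx\,dy .
\end{align*}
Let $\Gc_*$ be the restriction of $\Gc$ to the set where the first coordinate is the largest. Since $d/3\ge\sigma$, the measure $3\Gc_*$ agrees on symmetric functions with $dx\,dy$ on the whole hexagon $\{u\in[0,1]^3:\sum_ju_j=d\}$.

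Put $\bar\kappa=(p-3/2)^{-2}$, and let
\[
\lambda=4\bar\kappa,\qquad z=\frac{2\phi}{p-1},\qquad
\mu=\mu_1-\left(\frac\lambda2-z\right)\sigma,\qquad \chi=\mu+\frac{\lambda+z}2,
\]
\[
\nu_d=\chi\Ac+\mu\Pc+(\lambda+z)\Gc-3z\Gc_*+(\lambda-z)\Bc .
\]
Since $p\ge13$, we have $\lambda\le(p-2)/(p-1)^2$. Also $z\le2\bar\kappa=\lambda/2$ and $z\sigma=2\phi-2/(p-1)$. Hence $\mu'=2\phi^2-2\bar\kappa\le0$, and evaluation at $\sigma=1/2$ gives
\begin{equation}\label{eq:mub}
\mu\ge(p-9/2)\bar\kappa\ge8.5\,\bar\kappa .
\end{equation}
So $\nu_d$ is nonnegative, and $\nu_1$ has the required form.

The next table lists the mass of each measure and the sum of its coordinate densities at $s\in(0,1)$.
\[
\begin{array}{c|ccccc}
&\Ac&\Pc&\Gc&3\Gc_*&\Bc\\ \hline
\mbox{mass}&\sigma&1-\sigma&(1-\sigma^2)/2&1/2+\sigma-\sigma^2&\sigma^2/2\\
s<\sigma&2&0&2(1-\sigma)&3(1-\sigma+s)&3(\sigma-s)\\
s>\sigma&0&2&3(1-s)+\sigma&3(1+\sigma-s)&0
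\end{array}
\]
The mass of $\nu_d$ is therefore $\mu_1+\lambda/2+z\sigma/2=\phi$. Its total coordinate density is $2\mu_1+3\lambda(1-s)$, which does not depend on $d$. So $\partial C_d(s)/\partial d$ is constant in $s$. As $\int_0^1C_d(s)\,ds=p\phi-1$, we get $R=0$. This is (C1).

For a defect $e$ on $[0,1]^4$, differentiation gives
\[
\Gc[e]'=-\Ac[e]-\Gc[\Df_1e],\qquad
\Gc_*[e]'\ge-\Ac[e]-\Gc_*[\Df_1e],\qquad \Bc[e]'\le\Ac[e].
\]
In the second relation we dropped the nonnegative terms from the edges $2x+y=d$ and $x+2y=d$, which move outward. Moreover $\Gc[e]\le3\Gc_*[e]$, $z'\ge0$ and $3z\le\lambda+z$. So the last three terms of $\nu_d$ contribute at most $z\Ac[e]$ to $\nu_d[e]'$.

Put $v=e(\sigma,1,0,0)$ and
\[
I=\int_0^\sigma\Df_1e(s,\sigma-s,1,0)\,ds,\qquad J=\int_\sigma^1\Df_1e(s,d-s,0,0)\,ds .
\]
As in Step 3 of case (a), $\Ac[e]'=v-I$, $\Pc[e]'=-v-J$ and $\Ac[e]\le\sigma(v+I)$. Since $e(1,1,1,0)=0$, we also have
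\[
v=\int_\sigma^1\Df_1e(s,1,0,0)\,ds+\int_0^1\Df_1e(s,1,1,0)\,ds\le2J+I .
\]
Use $\mu'\le0$ and $\chi'\le z'/2\le\bar\kappa/12$, and put $k=(z+z'/2)\sigma\le1.05\,\bar\kappa$. Then
\begin{align*}
\nu_d[e]'&\le(\chi-\mu+k)v-\mu J-(\chi-k)I\\
&\le\left(2(\chi-\mu+k)-\mu\right)J+(2k-\mu)I .
\end{align*}
Since $\chi-\mu\le3\bar\kappa$, both coefficients are negative by (\ref{eq:mub}). This is (C2). \hfill$\blacksquare$

\end{document}
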